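\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Theories of minimal homeomorphisms]{Elementary equivalence and
  decidability of minimal homeomorphisms of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine when two minimal homeomorphisms of the Cantor set are
  elementarily equivalent as automorphisms of the algebra of clopen sets.
  The theory of such a system and the theory of the finite quotients of an
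  associated profinite group with a length function reduce effectively to
  each other. In finite rank, this group with its length function is a
  complete invariant. All Sturmian systems have the same theory, and it is
  decidable. So are the theory of any primitive substitution subshift and
  the common theory of all systems of rank at most~$d$. Decidability fails
  for the class of all minimal systems, and for the full shift.
\end{abstract}

\keywords{Decidable theories, B\"uchi's theorem, Cantor minimal systems,
  profinite groups}

\maketitle

\section{Introduction}

By B\"uchi's theorem~\cite{Buc62}, the monadic second order theory of the
integers with successor is decidable. In algebraic terms, this is a result on
one Boolean algebra with one automorphism, namely the power set of $\Z$ with
the shift. Stone duality identifies such structures with homeomorphisms of
zero-dimensional compact spaces, so each of these dynamical systems has a
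first-order theory. This theory speaks, e.g., about rational eigenvalues,
about maps into subshifts of finite type, and about cocycles with values in
finite groups. Burris~\cite{Bur82} showed that the class of all Boolean
algebras with an automorphism has an undecidable theory.

Much less is known about individual systems. Eagle and Getz~\cite{EG21} began
a model-theoretic study of homeomorphisms of the Cantor set, in the setting of
continuous logic, and proved that the generic one is the prime model of its
theory. Brian~\cite{Bri24} showed that the shift on
$\mathcal P(\omega)/\mathrm{Fin}$ is elementarily equivalent to its inverse.
The most studied systems on the Cantor set are the minimal ones, which are
classified up to orbit equivalence~\cite{GPS95}. For them, the two first
questions of model theory have remained open: which systems are elementarily
equivalent, and which have a decidable theory? We know of no earlier answer
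even for Sturmian subshifts.

A separate line of work starts with Almeida~\cite{Alm07}, who attached a
profinite group to every minimal subshift, its \emph{Sch\"utzenberger group}.
Almeida and Costa showed that one can decide which finite groups are quotients
of it if the subshift comes from a primitive substitution~\cite{AC13}, and
that it is free if the subshift is dendric~\cite{AC16}. We shall see that this
group plays the role that the absolute Galois group has for pseudo
algebraically closed fields. There, extending the work of Ax~\cite{Ax68},
Cherlin, van den Dries, and Macintyre reduced the theory of a field to its
algebraic numbers and to a logic of finite quotients of the Galois group. They
obtained decidability for groups of bounded rank and, as did Ershov,
undecidability in general~\cite{CDM81,FJ08}.

This paper answers the two questions above. To a minimal system we associate a
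profinite group $G$ and a homomorphism $\ell\colon G\to\widehat\Z$ that
measures return times. Our main result (Theorem~\ref{T-main}) gives computable
translations, in both directions and independent of the system, between
sentences about clopen sets and sentences about the finite quotients of
$(G,\ell)$. For the proof, we cut the orbits into towers and, as in the
composition method~\cite{Buc62,She75}, summarize the word written along a
tower by an element of a finite semigroup. Minimality forces the summaries of
high towers into a group, so they form a homomorphism defined on~$G$.
Conversely, every homomorphism that is compatible with the parameters can be
realized by a clopen set, one tower at a time. Thus a quantifier over clopen
sets turns into a quantifier over homomorphisms.

It follows that systems of finite rank are elementarily equivalent iff their
pairs $(G,\ell)$ are isomorphic. All Sturmian subshifts, including those of
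non-computable slope, share one decidable theory. More generally, the theory
of a minimal dendric subshift depends on nothing but the number of letters.
Primitive substitution subshifts have decidable theories. For every $d$, so
does the class of all systems of rank at most~$d$, since a sentence that holds
in one of them holds in one given by a substitution of bounded size.

In the other direction, we show that neither the bound on the rank nor
minimality can be dropped. The class of all minimal systems has an undecidable
theory, which sharpens Burris' theorem for one automorphism. Already the class
of primitive substitution subshifts is undecidable. Finally, in contrast to
B\"uchi's theorem, the clopen algebra of the full shift has an undecidable
theory.

\section{Preliminaries}

\subsection{Logics}

A \emph{system} $(X,T)$ is a Cantor space $X$ with a homeomorphism $T$. It is
\emph{minimal} if all orbits are dense. In this case there are no periodic
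points, and every nonempty open set is visited by all orbits with uniformly
bounded gaps. Let $\fB(X,T)$ be the Boolean algebra of clopen subsets of $X$
together with the automorphism $U\mapsto TU$. The \emph{theory} of a system is
the first-order theory of this structure, and the theory of a class consists
of the sentences true in all its members. We identify a $k$-tuple of clopen
sets with a continuous map $X\to\{0,1\}^k$. Since a continuous map into a fixed
finite set is given by its fibres, formulas can quantify over such maps.

Let $G$ be a profinite group and $\ell\colon G\to\widehat\Z$ a continuous
homomorphism. For a finite semigroup $M$, let $\Hom(G,M)$ be the set of
continuous semigroup homomorphisms $G\to M$. The many-sorted structure
$\fG(G,\ell)$ has
\begin{itemize}
\item a sort $\Hom(G,\Gamma)$ for every finite group $\Gamma$,
\item for every subgroup $\Delta\le\Gamma_1\times\dots\times\Gamma_k$, the
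  relation $\im(y_1,\dots,y_k)\subseteq\Delta$, where $(y_1,\dots,y_k)$ is
  read as one homomorphism into the product, and
\item for every $q\ge1$, the constant $\ell_q=\ell\bmod q$ in
  $\Hom(G,\Z/q)$.
\end{itemize}
Apart from the constants, this is a variant of the system of finite quotients
from~\cite{CDM81}.

We will also use variables over $\Hom(G,M)$ for finite semigroups $M$, and
atomic formulas $\im(y_1,\dots,y_k)\subseteq D$ for arbitrary subsets $D$ of
the product. These can be eliminated effectively, because the image of a group
is a group. A quantifier $\exists y$ of sort $M$ is a disjunction of
quantifiers whose sorts are the subgroups of $M$, and the atomic formula is a
disjunction over the subgroups contained in~$D$.

Graphs are nonempty, undirected, and without loops. Our undecidability proofs
rest on the following form of Trakhtenbrot's theorem.

\begin{theorem}[see~\cite{ELTT65}]\label{T-graphs}
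  Let $\Sigma$ be a set of sentences that contains all sentences true in all
  graphs, and whose members hold in all finite graphs. Then $\Sigma$ is
  undecidable.
\end{theorem}

\subsection{Towers and the group of a minimal system}

Let $(X,T)$ be minimal. A \emph{tower partition} is a finite partition
$\{T^iB_r\mid r\in R,\ 0\le i<h(r)\}$ of $X$ into nonempty clopen sets. Its
\emph{base} is $B=\bigcup_{r\in R}B_r$, and the \emph{height} $h(r)$ is the
time at which the points of $B_r$ first return to~$B$. A \emph{tower sequence}
is a sequence of tower partitions $\cP_n$, with data $R_n$, $h_n$, $B_{n,r}$,
and $B_n$, such that
\begin{enumerate}[(T1)]
\item $\cP_{n+1}$ refines $\cP_n$ and $B_{n+1}\subseteq B_n$,
\item $\bigcap_nB_n$ consists of a single point $x_0$, and
\item every clopen set is a union of members of some $\cP_n$.
\end{enumerate}
Every minimal system has a tower sequence~\cite{HPS92}, and subsequences of
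tower sequences are tower sequences. By compactness, every neighbourhood of
$x_0$ contains almost all $B_n$. Since $x_0$ is not periodic, it follows that
$\min h_n\to\infty$. The system has \emph{rank at most $d$} if some tower
sequence satisfies $|R_n|\le d$ for all~$n$, cf.~\cite{DM08}.

By (T1), all points of $B_{n+1,r}$ climb the same sequence of towers of $\cP_n$
before they return to $B_{n+1}$. Let $\sigma_n(r)\in R_n^+$ be this sequence.
This defines morphisms $\sigma_n\colon R_{n+1}^+\to R_n^+$, and we write
$\sigma_{n,k}=\sigma_n\circ\dots\circ\sigma_{k-1}$. Let $F_n$ be the free
profinite group on $R_n$. Then $\sigma_n$ and $h_n$ extend to continuous
homomorphisms $F_{n+1}\to F_n$ and $F_n\to\widehat\Z$ with
$h_{n+1}=h_n\circ\sigma_n$. The \emph{group} of the tower sequence and its
\emph{length function} are
\[
  G=\varprojlim(F_n,\sigma_n)\qquad\text{and}\qquad \ell=h_n\circ p_n\ ,
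\]
where $p_n\colon G\to F_n$ is the projection. For subshifts, $G$ is a form of
the Sch\"utzenberger group, cf.~\cite{AC13,AC16}. We will not use this fact,
and all our results hold for any choice of the tower sequence.

\begin{example}\label{E-odometer}
  An odometer has a tower sequence with $|R_n|=1$ for all $n$, whose group is
  abelian. The odometer has a partition into $q$ cyclically permuted clopen
  sets iff $q$ divides some height. Hence there are odometers with an
  undecidable theory.
\end{example}

\begin{example}\label{E-stationary}
  Call a substitution $\sigma\colon R\to R^+$ \emph{proper} if the words
  $\sigma(r)$ have length at least~$2$, contain all letters, and share their
  first letter as well as their last letter. For any such $\sigma$ and any
  $h\colon R\to\{1,2,\dots\}$, the Bratteli--Vershik construction yields a
  minimal system $X_{\sigma,h}$ with a tower sequence such that $R_n=R$,
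  $\sigma_n=\sigma$, and $h_0=h$~\cite{HPS92}. We call these systems
  \emph{stationary}. Durand, Host, and Skau~\cite{DHS99} showed that every
  stationary system is conjugate to an odometer or to an aperiodic primitive
  substitution subshift, and that every such subshift is conjugate to a
  stationary system.
\end{example}

\begin{example}\label{E-dendric}
  A subshift is \emph{dendric} if, for every word $w$ of its language, the
  pairs of letters $(a,b)$ with $awb$ in the language are the edges of a
  bipartite graph that is a tree. Examples are the Sturmian subshifts (on two
  letters), the Arnoux--Rauzy subshifts, and the codings of regular interval
  exchanges. Let $X\subseteq A^\Z$ be minimal and dendric, with $|A|\ge2$ and
  all letters occurring. Then $X$ is infinite. A \emph{return word} of $w$ is
  a word $s$ such that $ws$ is in the language and contains $w$ exactly twice,
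  as a prefix and as a suffix. By the Return Theorem~\cite{BDD15}, the return
  words of any word of the language form a basis of the free group on~$A$.

  Fix $x_0\in X$, let $B_n$ be the set of points that agree with $x_0$ on
  $[-n,n]$, and let $u$ and $v$ be the words of $x_0$ on $[-n,0)$ and on
  $[0,n]$. A point of $B_n$ with first return time $h$ carries a word $urv$
  with $|r|=h$ on $[-n,h+n]$. Let $R_n$ be the set of these words $r$ and
  $B_{n,r}$ the corresponding cylinders. This is a tower sequence, and
  $\sigma_n(r)$ is the factorization of $r$ into words from $R_n$. The return
  words of $uv$ are the conjugates $v^{-1}rv$ for $r\in R_n$. Hence every
  $R_n$ is a basis of the free group on $A$, and all maps $F_{n+1}\to F_n$ are
  isomorphisms. Thus $G$ is the free profinite group on $A$, as
  in~\cite{AC16}, and $\ell(a)=1$ for all $a\in A$.
\end{example}

\section{A lifting lemma for clopen sets}

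This section relates continuous maps on $X$ to homomorphisms on $G$. We first
describe these homomorphisms by finite data, and then determine which of them
arise when a further clopen set is chosen.

\textit{In this section, $(X,T)$ is a minimal system with a fixed tower
  sequence, group $G$, and length function~$\ell$.}

\subsection{Threads}

Let $M$ be a finite semigroup. A \emph{thread} in $M$ is a sequence of maps
$u_n\colon R_n\to M$, defined for all large $n$, such that
$u_{n+1}=u_n\circ\sigma_n$. Here $u_n$ is extended multiplicatively to words.
Two threads are identified if they agree at some, and hence at every later,
level. The subsemigroups generated by the sets $u_n(R_n)$ decrease. Their
eventual value is the \emph{image} $\im u$. Threads $u$ in $M$ and $v$ in $N$
combine to a thread $(u,v)$ in $M\times N$.

The next lemma is the place where minimality is essential. It is a finite
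counterpart of Almeida's construction~\cite{Alm07}. The proof uses two standard
facts on Green's relations in a finite semigroup (see~\cite{Pin86}). If
$s\mathrel{\mathcal J}t$, then $s\le_{\mathcal R}t$ implies
$s\mathrel{\mathcal R}t$, and likewise for $\mathcal L$. An $\mathcal H$-class
that contains elements $s$, $t$, and $st$ is a group.

\begin{lemma}\label{L-group}
  The image of every thread is a group.
\end{lemma}

\begin{proof}
  Let $u$ be a thread that is defined at level $n$. A point $x\in B_n$ has an
  itinerary $\rho(x)\in R_n^\Z$ that lists the towers of $\cP_n$ climbed by its
  orbit. The map $\rho$ is continuous. Call a nonempty word \emph{legal} if it
  occurs in an itinerary. Legal words take finitely many values under $u_n$,
  and each legal word occurs in all itineraries with bounded gaps. So there is
  $N$ such that every legal word of length at least $N$ has, for each of these
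  values, a factor with that value. Therefore the values of all legal words of
  length at least $N$ are $\mathcal J$-equivalent.

  Let $w_-$ and $w_+$ be the words of $\rho(x_0)$ on $[-N,0)$ and on $[0,N)$.
  If a legal word has the prefix $w_+$ and the suffix $w_-$, then its value is
  $\mathcal R$-equivalent to $u_n(w_+)$ and $\mathcal L$-equivalent to
  $u_n(w_-)$. So all these values lie in one $\mathcal H$-class~$H$.

  For large $k$, the itineraries of all points of $B_k$ agree with $\rho(x_0)$
  on $[-N,N)$, and all words $\sigma_{n,k}(r)$ have length at least $N$. These
  words are then legal, start with $w_+$, and end with $w_-$. Hence
  $u_k(R_k)\subseteq H$. If some orbit climbs the towers $r,r'\in R_k$ one
  after the other, then the same applies to $\sigma_{n,k}(rr')$, so
  $u_k(r)u_k(r')\in H$. Thus $H$ is a finite group, and so is its subsemigroup
  $\im u$.
\end{proof}

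For large $n$, the map $u_n$ therefore extends to a continuous homomorphism
$F_n\to\im u$. The composition $f_u=u_n\circ p_n$ does not depend on $n$. We
have $f_{(u,v)}=(f_u,f_v)$, and $f_{\pi\circ u}=\pi\circ f_u$ for any semigroup
morphism~$\pi$. The thread $(h_n\bmod q)$ yields~$\ell_q$.

\begin{lemma}\label{L-threads}
  The map $u\mapsto f_u$ is a bijection from the threads in $M$ onto
  $\Hom(G,M)$, and $\im f_u=\im u$.
\end{lemma}

\begin{proof}
  By compactness, $p_n(G)$ is the intersection of the decreasing compact sets
  $\sigma_{n,k}(F_k)$. For large $n$, this gives
  $\im f_u=\bigcap_ku_n(\sigma_{n,k}(F_k))=\bigcap_ku_k(F_k)=\im u$. If
  $f_u=f_v$, then $\im(u,v)$ lies in the diagonal, so $u_n=v_n$ for large $n$.

  Now let $f\in\Hom(G,M)$. Its image $\Gamma$ is a group, and its kernel
  contains $p_n^{-1}(K)$ for some $n$ and some open normal subgroup $K$ of
  $F_n$. Hence $f=f'\circ p_n$ for a homomorphism $f'\colon p_n(G)K\to\Gamma$
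  that is trivial on $K$. The open set $p_n(G)K$ contains $\sigma_{n,k}(F_k)$
  for all large $k$. Then $u_k=f'\circ\sigma_{n,k}$ is a thread with $f_u=f$.
\end{proof}

\subsection{Quantification}

Let $A$ be a finite set and $c\colon X\to A$ continuous. For large $n$, the map
$c$ is constant on the members of $\cP_n$. Then every tower $r\in R_n$ has a
\emph{name}
\[
  c_n(r)=c(B_{n,r})\,c(TB_{n,r})\cdots c(T^{h_n(r)-1}B_{n,r})\in A^+\ ,
\]
and $c_{n+1}=c_n\circ\sigma_n$. For a morphism $\alpha\colon A^+\to M$ into a
finite semigroup, $(\alpha\circ c_n)$ is therefore a thread. We write
$\alpha_c\in\Hom(G,M)$ for its homomorphism.

Let $\beta\colon(A\times\{0,1\})^+\to N$ be a morphism into a finite
semigroup. For words $w\in A^+$ and $v\in\{0,1\}^+$ of equal length, let
$w\otimes v$ be the word of pairs. As usual for projections of regular
languages, we let $M$ be the semigroup of subsets of $N$ under the setwise
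product and consider the morphism
\[
  \exists\beta\colon A^+\to M\ ,\qquad
  w\mapsto\{\beta(w\otimes v)\mid v\in\{0,1\}^{|w|}\}\ .
\]

\begin{proposition}\label{P-lifting}
  Let $c\colon X\to A$ be continuous, $\alpha=\exists\beta$, and
  $f\in\Hom(G,N)$. There is a continuous map $d\colon X\to\{0,1\}$ with
  $\beta_{(c,d)}=f$ if and only if $f(g)\in\alpha_c(g)$ for all $g\in G$.
\end{proposition}

\begin{proof}
  The condition says that $\im(f,\alpha_c)$ is contained in the subsemigroup
  $D=\{(s,P)\mid s\in P\}$ of $N\times M$. Suppose $f=\beta_{(c,d)}$. For large
  $n$ and all $r\in R_n$, we have
  $\beta(c_n(r)\otimes d_n(r))\in\alpha(c_n(r))$. So the thread of
  $(f,\alpha_c)$ takes its values in $D$, and its image lies in~$D$.

  Conversely, suppose $\im(f,\alpha_c)\subseteq D$, and let $u$ be the thread
  of $f$. By Lemma~\ref{L-threads}, there is $n$ with
  $u_n(r)\in\alpha(c_n(r))$ for all $r\in R_n$. Choose words $v_r$ with
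  $\beta(c_n(r)\otimes v_r)=u_n(r)$, and let $d$ take the $i$-th letter of
  $v_r$ (counted from $0$) as its value on $T^iB_{n,r}$. Then $d$ is
  continuous, and the thread of $\beta_{(c,d)}$ agrees with $u$ at level~$n$.
\end{proof}

For the opposite translation, we need the case of groups. Let $\Gamma$ be a
finite group. A \emph{cocycle} is a continuous map $c\colon X\to\Gamma$. We
write $f_c$ for $\alpha_c$ where $\alpha\colon\Gamma^+\to\Gamma$ multiplies the
letters. The constant cocycle $\mathbf 1\colon X\to\Z/q$, whose value is the
residue of $1$, has $f_{\mathbf 1}=\ell_q$. For continuous
$b\colon X\to\Gamma$, let $c^b(x)=b(x)c(x)b(Tx)^{-1}$. The first two parts of
the next lemma are the classical reduction of a cocycle to its return group,
cf.~\cite{BGN24}.

\begin{lemma}\label{L-cocycles}
  Let $c\colon X\to\Gamma$ be a cocycle.
  \begin{enumerate}[(1)]
  \item For all $b$ and $g\in G$, we have
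    $f_{c^b}(g)=b(x_0)f_c(g)b(x_0)^{-1}$.
  \item There is $b$ such that $c^b$ takes its values in $\im f_c$.
  \item Let $\pi\colon\Gamma'\to\Gamma$ be an epimorphism of finite groups and
    $f'\in\Hom(G,\Gamma')$ with $\pi\circ f'=f_c$. Then $f'=f_{c'}$ for some
    cocycle $c'\colon X\to\Gamma'$ with $\pi\circ c'=c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $u$ be the thread of $f_c$.

  (1) For large $n$, the map $b$ is constant on $B_n$. The product of $c^b$
  along a tower $r\in R_n$ telescopes to $b(x_0)u_n(r)b(x_0)^{-1}$.

  (2) Choose $n$ with $u_n(R_n)\subseteq\im f_c$. On $T^iB_{n,r}$, let $b$ be
  the product of the first $i$ letters of $c_n(r)$. Then $c^b$ equals $u_n(r)$
  on the top level of the tower $r$, and the neutral element on its other
  levels.

  (3) Let $u'$ be the thread of $f'$, and choose $n$ with $\pi\circ u'_n=u_n$.
  In each tower $r\in R_n$, lift the letters of $c_n(r)$ to $\Gamma'$
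  arbitrarily, except for the last one. Choose the last element such that the
  product is $u'_n(r)$. It is then a lift of the last letter, and these lifts
  define~$c'$.
\end{proof}

Call $c\colon X\to\Gamma$ \emph{full} if $\im f_c=\Gamma$. By (1) and (2), $c$
is full iff no $c^b$ takes its values in a proper subgroup of $\Gamma$. This is
a first-order property of $c$ in $\fB(X,T)$.

\section{A minimal system and its group have equivalent theories}

Proposition~\ref{P-lifting} describes the effect of one quantifier. We now
apply it along a whole formula. \textit{The quantifiers over clopen sets become
  quantifiers over homomorphisms, and a tuple of clopen sets enters only
  through one homomorphism into a finite semigroup.}

\begin{proposition}\label{P-formulas}
  From a formula $\varphi(Y_1,\dots,Y_k)$ about Boolean algebras with an
  automorphism, one can compute a finite semigroup $M$, a morphism
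  $\alpha\colon(\{0,1\}^k)^+\to M$, and a formula $\varphi^*(y)$ with $y$ of
  sort $M$, with the following property. For every minimal system, every tower
  sequence, and every continuous $c\colon X\to\{0,1\}^k$,
  \[
    \fB(X,T)\models\varphi(c)\iff\fG(G,\ell)\models\varphi^*(\alpha_c)\ .
  \]
\end{proposition}

\begin{proof}
  Let $A=\{0,1\}^k$. Using additional quantifiers, we can assume that every
  atomic formula is a Boolean equation without $T$ or has the form $TY_i=Y_j$.
  We proceed by induction on~$\varphi$.

  An atomic formula of either kind says, for some set $Z\subseteq A^2$ of
  two-letter words, that there is no $x$ with $c(x)c(Tx)\in Z$. Let
  $M=(A\times A)\cup\{0\}$, where $0$ is a zero and $(a,b)(a',b')$ equals $0$
  if $ba'\in Z$ and $(a,b')$ otherwise. Put $\alpha(a)=(a,a)$. Then
  $\alpha(w)=0$ iff $w$ has a factor in $Z$. If $\varphi(c)$ holds, then no
  name of a tower has such a factor, so $\im\alpha_c\ne\{0\}$. If $\varphi(c)$
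  fails, then the points $x$ with $c(x)c(Tx)\in Z$ form a nonempty open set,
  which is visited with bounded gaps. Since $\min h_n\to\infty$, eventually all
  names have a factor in $Z$, so $\im\alpha_c=\{0\}$. Hence we can take
  $\neg(\im y\subseteq\{0\})$ for~$\varphi^*$.

  For a negation, keep $\alpha$ and negate $\varphi^*$. For
  $\varphi_1\land\varphi_2$, take the product of the two morphisms, and let
  $\varphi^*(y)$ say that the two components of $y$ satisfy $\varphi_1^*$ and
  $\varphi_2^*$, respectively.

  Finally, let $\varphi=\exists Y_{k+1}\,\psi$, and let
  $\beta\colon(A\times\{0,1\})^+\to N$ and $\psi^*$ belong to $\psi$. Put
  $\alpha=\exists\beta$ and
  \[
    \varphi^*(y)=\exists z\,\bigl(\im(z,y)\subseteq\{(s,P)\mid s\in P\}
      \land\psi^*(z)\bigr)
  \]
  with $z$ of sort $N$. By the induction hypothesis, $\varphi(c)$ holds iff
  some homomorphism $\beta_{(c,d)}$ satisfies $\psi^*$. By
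  Proposition~\ref{P-lifting}, this is equivalent to $\varphi^*(\alpha_c)$.
\end{proof}

The converse translation has to avoid the point $x_0$, which is not available
in $\fB(X,T)$. For this reason, we represent a tuple of homomorphisms by a
cocycle whose values lie in the exact image of the tuple.

\begin{proposition}\label{P-converse}
  Let $\theta(y_1,\dots,y_k)$ be a formula about $\fG$ without constants, with
  $y_i$ of group sort $\Gamma_i$, and let
  $\Delta\le\Gamma_1\times\dots\times\Gamma_k$. One can compute a formula
  $\theta_\Delta$ such that, for every minimal system, every tower sequence,
  and every full cocycle $c\colon X\to\Delta$,
  \[
    \fG(G,\ell)\models\theta(f_c)\iff\fB(X,T)\models\theta_\Delta(c)\ .
  \]
\end{proposition}

\begin{proof}
  We can assume that all sorts in $\theta$ are groups. Since
  $\im f_c=\Delta$, the truth value of an atomic formula can be read off
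  from~$\Delta$. Boolean connectives are translated by themselves. Let
  $\theta=\exists y_{k+1}\,\eta$. We let $\theta_\Delta(c)$ be the disjunction,
  over all subgroups $\Delta'\le\Delta\times\Gamma_{k+1}$ whose projection
  $\pi\colon\Delta'\to\Delta$ is onto, of the formulas
  \[
    \text{``there is a full cocycle $c'\colon X\to\Delta'$ with
      $\pi\circ c'=c$ and $\eta_{\Delta'}(c')$''.}
  \]
  Given such a $c'$, the tuple $f_{c'}$ extends $f_c$ and satisfies $\eta$ by
  the induction hypothesis. Conversely, suppose that a tuple $f'$ extends $f_c$
  and satisfies $\eta$. Put $\Delta'=\im f'$. Lemma~\ref{L-cocycles}(3) gives a
  cocycle $c'\colon X\to\Delta'$ with $\pi\circ c'=c$ and $f_{c'}=f'$. It is
  full and therefore satisfies~$\eta_{\Delta'}$.
\end{proof}

It remains to treat sentences. This is where the length function appears.

\begin{theorem}\label{T-main}
  There are computable maps $\varphi\mapsto\varphi^\sharp$ and
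  $\theta\mapsto\theta^\flat$ on sentences such that, for every minimal system
  $(X,T)$ and the pair $(G,\ell)$ of any of its tower sequences,
  \begin{align*}
    \fB(X,T)\models\varphi&\iff\fG(G,\ell)\models\varphi^\sharp\ ,\\
    \fG(G,\ell)\models\theta&\iff\fB(X,T)\models\theta^\flat\ .
  \end{align*}
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{P-formulas} with $k=0$. The alphabet has a single
  letter $a$, and the name of a tower $r$ is $a^{h_n(r)}$. Let $q$ be the
  eventual period of the sequence $\alpha(a^j)$. Then there is a morphism
  $\iota\colon\Z/q\to M$ with $\alpha(a^j)=\iota(j\bmod q)$ for all large $j$.
  From $\min h_n\to\infty$, we get $\alpha_c=\iota\circ\ell_q$. So
  $\varphi^\sharp$ can say that $\varphi^*(y)$ holds for some $y$ such that
  $\im(\ell_q,y)$ is contained in the graph of~$\iota$.

  For the second map, note that $\ell_{q'}$ is definable from $\ell_q$ if $q'$
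  divides $q$. Hence $\theta$ can be written as $\theta'(\ell_q)$ with
  $\theta'$ free of constants. Let $\theta^\flat$ say that, for some subgroup
  $\Delta\le\Z/q$ and some $b\colon X\to\Z/q$, the cocycle $\mathbf 1^b$ takes
  its values in $\Delta$, is full as a cocycle into $\Delta$, and satisfies
  $\theta'_\Delta$. Since $\Z/q$ is abelian, Lemma~\ref{L-cocycles}(1) gives
  $f_{\mathbf 1^b}=\ell_q$ for all $b$. By Lemma~\ref{L-cocycles}(2), some
  $\mathbf 1^b$ is a full cocycle into $\im\ell_q$. Now
  Proposition~\ref{P-converse} shows that $\theta^\flat$ is as required.
\end{proof}

This settles the question of elementary equivalence.

\begin{theorem}\label{T-classification}
  Let $(X,T)$ and $(X',T')$ be minimal systems with pairs $(G,\ell)$ and
  $(G',\ell')$.
  \begin{enumerate}[(1)]
  \item The systems are elementarily equivalent iff $\fG(G,\ell)$ and
    $\fG(G',\ell')$ are.
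  \item Suppose $(X,T)$ has finite rank. Then the systems are elementarily
    equivalent iff there is an isomorphism of profinite groups
    $j\colon G\to G'$ with $\ell'\circ j=\ell$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Statement (1) is immediate from Theorem~\ref{T-main}, and it implies the
  backward direction of~(2).

  Distinct threads differ at every level where both are defined. So a tower
  sequence with $|R_n|\le d$ has at most $|\Gamma|^d$ threads in $\Gamma$. By
  (1), this bound on the sorts carries over to $\fG(G,\ell)$ and, if the
  systems are elementarily equivalent, to $\fG(G',\ell')$. Elementarily
  equivalent structures with countably many sorts, all of them finite, are
  isomorphic by K\"onig's lemma. Let $f\mapsto f'$ be an isomorphism. Then
  $\im(f_1,\dots,f_k)=\im(f'_1,\dots,f'_k)$ for all tuples.

  The group $G$ embeds as a closed subgroup into the product $\prod_f\Gamma_f$,
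  where $f\colon G\to\Gamma_f$ runs through all elements of $\fG(G,\ell)$. By
  means of the maps $f'$, so does $G'$. The two closed subgroups have the same
  projections to all finite subproducts, so they coincide. This gives an
  isomorphism $j$ with $f'\circ j=f$ for all $f$. In particular,
  $\ell'_q\circ j=\ell_q$ for all~$q$.
\end{proof}

\begin{example}
  Unlike the shift on $\mathcal P(\omega)/\mathrm{Fin}$, a minimal system need
  not be elementarily equivalent to its inverse. Consider $X_{\sigma,h}$ with
  $\sigma(a)=aabaaaa$, $\sigma(b)=abaabaa$, and $h=1$. For $t\in\{2,4\}$, let
  $\Gamma_t=\Z/7\rtimes\Z/3$ with $(\xi,i)(\eta,j)=(\xi+t^i\eta,i+j)$. All
  heights are $1$ modulo $3$. So a thread in $\Gamma_t$ that lifts $\ell_3$ has
  the form $u_n(a)=(\xi_n,1)$, $u_n(b)=(\eta_n,1)$. Its image is $\Gamma_t$ iff
  $\xi_n\ne\eta_n$ for all large $n$, and
  \[
    \xi_{n+1}-\eta_{n+1}=(t-t^2+t^4)(\xi_n-\eta_n)\ .
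  \]
  The factor vanishes modulo $7$ for $t=2$, so $\ell_3$ does not lift to an
  epimorphism onto $\Gamma_2$. Reading the towers from top to bottom gives a
  tower sequence of the inverse system, with the mirrored substitution. Its
  factor is $t^5-t^4+t^2$, which does not vanish for $t=2$. So there the lift
  exists, and the two theories differ by Theorem~\ref{T-main}.
\end{example}

\section{The systems of bounded rank have a decidable theory}

By Theorem~\ref{T-main}, a minimal system has a decidable theory iff
$\fG(G,\ell)$ has one. This is certainly the case if the sorts are finite and
can be computed together with the relations and constants.

\begin{theorem}\label{T-dendric}
  For every $d\ge2$, all minimal dendric subshifts with $d$ letters have the
  same theory. It is decidable, and different $d$ give different theories. In
  particular, all Sturmian subshifts are elementarily equivalent.
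\end{theorem}

\begin{proof}
  By Example~\ref{E-dendric}, the pair $(G,\ell)$ depends only on $d$. The sort
  $\Hom(G,\Gamma)$ is $\Gamma^d$, the image of a tuple is the subgroup generated
  by its $d$ values, and $\ell_q=(1,\dots,1)$. All of this is computable, and
  $d$ is determined by $|\Hom(G,\Z/2)|=2^d$.
\end{proof}

For stationary systems, we use the description of finite quotients by periodic
points that is familiar from~\cite{AC13}. Consider $X_{\sigma,h}$ and a finite
group $\Gamma$. A thread is an orbit of the map $u\mapsto u\circ\sigma$ on the
finite set $\Gamma^R$. It eventually runs through periodic points, on which this
map is bijective. So each thread has a unique representative $(u_n)_{n\ge0}$
with $u_0$ periodic. Its image is generated by $u_0(R)$, since a decreasing
periodic sequence of subgroups is constant. The same holds for tuples of
threads.

\begin{theorem}\label{T-stationary}
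  Given $\sigma$, $h$, and a sentence $\varphi$, one can decide whether
  $\varphi$ holds in $X_{\sigma,h}$. In particular, every aperiodic primitive
  substitution subshift has a decidable theory.
\end{theorem}

\begin{proof}
  We have just identified $\Hom(G,\Gamma)$ with a computable subset of
  $\Gamma^R$ on which the relations are computable. The constant $\ell_q$ is
  the periodic representative of the thread $(h\circ\sigma^n\bmod q)$. So
  $\varphi^\sharp$ can be evaluated. The second statement follows by
  Example~\ref{E-stationary}.
\end{proof}

Next, we show that stationary systems suffice to witness all properties of
systems of bounded rank. For a finite alphabet $R$ and finite groups
$\Gamma_1,\dots,\Gamma_s$, let $Q=Q(R;\Gamma_1,\dots,\Gamma_s)$ be the quotient
of the free group on $R$ by the intersection of the kernels of all
homomorphisms into the groups $\Gamma_i$. This is a computable finite group.
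Every map $R\to\Gamma_i$ induces a homomorphism $Q\to\Gamma_i$, and every
substitution on $R$ induces an endomorphism of $Q$. Moreover, every map
$R\to Q$ is represented by a proper substitution. Indeed, represent its values
by positive words and add $w^{|Q|}$ at both ends, where the word $w$ contains
all letters.

\begin{theorem}\label{T-rank}
  From $d$ and a sentence $\varphi$, one can compute a finite list of
  stationary systems of rank at most $d$ such that, if $\varphi$ holds in some
  minimal system of rank at most $d$, then it holds in a member of the list.
  Hence the class of minimal systems of rank at most $d$ has a decidable theory,
  uniformly in~$d$.
\end{theorem}

\begin{proof}
  Let $\Gamma_1,\dots,\Gamma_s$ be the sorts of $\varphi^\sharp$, including
  those of its constants, and let $e$ be a common multiple of their orders. For
  every alphabet $R=\{1,\dots,d'\}$ with $d'\le d$ and every map
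  $R\to Q(R;\Gamma_1,\dots,\Gamma_s)$, choose a proper substitution $\sigma$
  that represents it. List all systems $X_{\sigma,h}$ with
  $h\colon R\to\{1,\dots,e\}$.

  Suppose $\varphi$ holds in a system of rank at most $d$. Passing to a
  subsequence of a tower sequence, we can assume $R_n=R$ for all $n$, with $R$
  one of the above alphabets. Colour a pair $m<n$ by the map $R\to Q$ that
  $\sigma_{m,n}$ represents. By Ramsey's theorem, we can pass to a further
  subsequence in which all $\sigma_n$ represent the same map. Let
  $X_{\sigma,h}$ be a member of the list such that $\sigma$ represents this map
  and $h\equiv h_0\pmod e$.

  For every $u\in\Gamma_i^R$ and every $n$, we have
  $u\circ\sigma_n=u\circ\sigma$. So the two tower sequences have literally the
  same threads in each $\Gamma_i$. They therefore have the same images of
  tuples of such threads, and the same constants $\ell_q$ of these sorts. Hence
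  $\varphi^\sharp$ has the same truth value for both, and $\varphi$ holds in
  $X_{\sigma,h}$.

  To decide whether $\varphi$ holds in all systems of rank at most $d$, apply
  Theorem~\ref{T-stationary} to the list computed for $\neg\varphi$.
\end{proof}

\section{The class of minimal systems and the full shift are undecidable}

Both proofs define graphs and then apply Theorem~\ref{T-graphs}. For minimal
systems, the graph is encoded in the finite quotients of $G$. We adapt the
coding by dihedral groups and minimal covers that is used for pseudo
algebraically closed fields~\cite{CDM81,FJ08}. For the full shift, the graph is
encoded in the intersections of subshifts of finite type.

For an odd prime $p$, let $D_p=\Z/p\rtimes\{\pm1\}$ be the dihedral group and
$\mathrm{sgn}\colon D_p\to\{\pm1\}$ the projection. A character
$\chi\in\Hom(G,\{\pm1\})$ is \emph{$p$-dihedral} if $\chi=\mathrm{sgn}\circ f$
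for some epimorphism $f\colon G\to D_p$. The \emph{graph of $G$} has the
$3$-dihedral characters as vertices, and $\chi$ and $\chi'$ are adjacent if
$\chi\chi'$ is $5$-dihedral. There are no loops, since the trivial character is
not dihedral. Vertices and edges are defined by fixed formulas in
$\fG(G,\ell)$.

\begin{lemma}\label{L-finite}
  Every finite graph is the graph of a finite group.
\end{lemma}

\begin{proof}
  Given $(V,E)$, let $C=\{\pm1\}^V$, with coordinate characters $\chi_v$. Let
  $L=(\Z/3)^V\oplus(\Z/5)^E$. The group $C$ acts on the summand of a vertex $v$
  by $\chi_v$, and on the summand of an edge $vw$ by $\chi_v\chi_w$. Put
  $\Gamma=L\rtimes C$. The character of a summand of order $p$ is nontrivial,
  so projecting to this summand shows that it is $p$-dihedral.

  Conversely, let $f\colon\Gamma\to D_p$ be onto. Since $L$ has odd order and
  $C$ is a $2$-group, $f(L)=\Z/p$. So some summand of order $p$ is mapped
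  isomorphically onto $\Z/p$. Comparing the actions by conjugation, we see that
  $\mathrm{sgn}\circ f$ is the character of this summand. Hence the vertices are
  the $\chi_v$, and the $5$-dihedral characters are the $\chi_v\chi_w$ with
  $vw\in E$. As the $\chi_v$ are independent, the graph of $\Gamma$ is
  isomorphic to $(V,E)$.
\end{proof}

\begin{lemma}\label{L-cover}
  For every finite group $\Gamma$, there is a stationary system whose group $G$
  has an epimorphism $\gamma\colon G\to\Gamma$ through which all epimorphisms
  onto $D_3$ and $D_5$ factor. In particular, $G$ and $\Gamma$ have isomorphic
  graphs.
\end{lemma}

\begin{proof}
  Take the alphabet $R=\Gamma$ and $Q=Q(R;\Gamma,D_3,D_5)$. The identity map
  $R\to\Gamma$ induces an epimorphism $\pi\colon Q\to\Gamma$. Let $P\le Q$ be
  a minimal subgroup with $\pi(P)=\Gamma$. Choose a proper substitution
  $\sigma$ such that $\sigma(r)$ represents an element of $P\cap\pi^{-1}(r)$,
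  and take $h=1$. The induced endomorphism $\bar\sigma$ of $Q$ satisfies
  $\bar\sigma(Q)\subseteq P$ and $\pi\circ\bar\sigma=\pi$. So the identity map
  $R\to\Gamma$ is a constant thread. It defines an epimorphism
  $\gamma\colon G\to\Gamma$.

  Let $f\colon G\to D_p$ be onto, with $p\in\{3,5\}$. Its periodic
  representative induces $u\colon Q\to D_p$ with $u=u\circ\bar\sigma^j$ for some
  $j\ge1$. Therefore
  \[
    \im(f,\gamma)=(u,\pi)(Q)=(u,\pi)(P)\ .
  \]
  In particular, $u(P)=D_p$, and $f(\ker\gamma)$ equals the normal subgroup
  $K=u(P\cap\ker\pi)$ of $D_p$. Suppose that $K$ is nontrivial. Then it
  contains $\Z/p$, so $D_p=\{\pm1\}\,K$. Consequently, the proper subgroup
  $P_0=P\cap u^{-1}(\{\pm1\})$ of $P$ satisfies $P=P_0\,(P\cap\ker\pi)$. This
  gives $\pi(P_0)=\Gamma$, contradicting the minimality of $P$. Hence $f$ is
  trivial on $\ker\gamma$.
\end{proof}

\begin{theorem}\label{T-undecidable}
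  Any class of minimal systems that contains all aperiodic primitive
  substitution subshifts has an undecidable theory.
\end{theorem}

\begin{proof}
  For a sentence $\psi$ about graphs, let $\theta_\psi$ say that the graph of
  $G$ has no vertices or satisfies $\psi$. Let $\Sigma$ be the set of all $\psi$
  such that $\theta_\psi^\flat$ holds throughout the class. It contains all
  sentences true in all graphs.

  By Lemmas~\ref{L-finite} and~\ref{L-cover}, every finite graph is the graph
  of the group of a stationary system. This group maps onto $D_3$. By
  Theorem~\ref{T-main} and Example~\ref{E-odometer}, the system is therefore not
  an odometer. So it is conjugate to an aperiodic primitive substitution
  subshift by Example~\ref{E-stationary}. Hence the sentences in $\Sigma$ hold
  in all finite graphs, and $\Sigma$ is undecidable by Theorem~\ref{T-graphs}.
\end{proof}

\textit{For the rest of this section, $T$ is the shift on $X=\{0,1\}^\Z$.} For
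a clopen set $W$, put $W^\infty=\bigcap_{n\in\Z}T^nW$. This is a subshift of
finite type, and $(W\cap W')^\infty=W^\infty\cap W'^\infty$. Call $W$
\emph{null} if $W^\infty=\emptyset$.

\begin{lemma}\label{L-null}
  The null sets are definable in $\fB(X,T)$.
\end{lemma}

\begin{proof}
  We claim that $W$ is null iff, for every continuous $c\colon X\to\Z/2$, there
  is a continuous $b\colon X\to\Z/2$ with $b(Tx)=b(x)+c(x)$ whenever
  $x,Tx\in W$.

  If $W$ is null, then by compactness the number of consecutive points of an
  orbit in $W$ is bounded. For $x\in W$, let $j$ be maximal with
  $T^{-1}x,\dots,T^{-j}x\in W$, and let $b(x)$ be the sum of $c$ over these $j$
  points. Put $b=0$ outside $W$. Then $b$ is continuous and as required.

  Otherwise, the subshift of finite type $W^\infty$ contains a periodic orbit.
  Choose $c$ such that it is $1$ on exactly one point of this orbit. Summing the
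  equation over the orbit shows that there is no~$b$.
\end{proof}

Let $U$ be clopen. A clopen set $W\subseteq U$ is \emph{$U$-invariant} if
$x\in W\Leftrightarrow Tx\in W$ holds whenever $x,Tx\in U$. In this case,
$W^\infty=W\cap U^\infty$. A \emph{$U$-component} is a $U$-invariant set that is
not null and does not contain two disjoint $U$-invariant sets that are not
null. These notions are definable by Lemma~\ref{L-null}.

For a finite set $S$ of positive integers, let $Y_S$ be the subshift of all
bi-infinite concatenations of words $10^s$ with $s\in S$. It is transitive if
$S\ne\emptyset$, and $Y_S\cap Y_{S'}=Y_{S\cap S'}$.

\begin{lemma}\label{L-components}
  Let $S_1,\dots,S_m$ be pairwise disjoint nonempty finite sets of positive
  integers. There is a clopen set $U$ such that the sets $W^\infty$, for $W$ a
  $U$-component, are exactly $Y_{S_1},\dots,Y_{S_m}$.
\end{lemma}

\begin{proof}
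  For $m=0$, take $U=\emptyset$. Otherwise, let $\mu$ be the largest element of
  $\bigcup_iS_i$. Let $U_i$ be the set of points whose word on $[0,2\mu+3)$
  occurs in $Y_{S_i}$, and put $U=\bigcup_iU_i$. Then $U_i^\infty=Y_{S_i}$. Any
  word of length $2\mu+2$ from $Y_{S_i}$ contains a block $10^s1$ and therefore
  determines $i$. So the sets $U_i$ are disjoint and $U$-invariant, and
  $U^\infty=\bigcup_iY_{S_i}$.

  If $W$ is $U$-invariant, then $W\cap Y_{S_i}$ is clopen and invariant in the
  transitive subshift $Y_{S_i}$. Hence $W^\infty$ is a union of some of the
  $Y_{S_i}$. If it is exactly one of them, then $W$ is a component. If it
  contains $Y_{S_i}$ and $Y_{S_j}$ with $i\ne j$, then $W\cap U_i$ and
  $W\cap U_j$ show that $W$ is not a component. In particular, every $U_i$ is a
  component.
\end{proof}

\begin{theorem}\label{T-full}
  The theory of the full shift on $\{0,1\}^\Z$ is undecidable.
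\end{theorem}

\begin{proof}
  Let $U$ and $U'$ be clopen sets. Call two $U$-components $W_1$ and $W_2$
  \emph{equivalent} if $W_1\cap W_2$ is not null. Call them \emph{adjacent} if
  they are not equivalent and there is a $U'$-component $W'$ such that neither
  $W_1\cap W'$ nor $W_2\cap W'$ is null. A first-order formula in $U$ and $U'$
  expresses that there is a $U$-component and that equivalence is an
  equivalence relation compatible with adjacency. If it holds, then the
  quotient is a graph.

  Every finite graph $(V,E)$ arises in this way. Assign distinct positive
  integers to the vertices $v$ and to the pairs $(v,e)$ with $v\in e\in E$. Let
  $S_v$ consist of the numbers of $v$ and of all pairs $(v,e)$, and let $S'_e$
  consist of the numbers of the two pairs $(v,e)$. Take $U$ and $U'$ from
  Lemma~\ref{L-components} for the families $(S_v)$ and $(S'_e)$. The classes
  of $U$-components then correspond to the vertices. Since
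  $Y_{S_v}\cap Y_{S'_e}\ne\emptyset$ iff $v\in e$, adjacency is that of $(V,E)$.

  So Theorem~\ref{T-graphs} applies to the set of sentences that hold in all
  graphs defined by pairs $(U,U')$. This set reduces to the theory of
  $\fB(X,T)$.
\end{proof}

\section{Summary}

Table~\ref{tab:summary} collects the results. Its second column gives a
complete invariant for elementary equivalence within the class. A sign $+$ in
the third column means that every member of the class has a decidable theory,
and a sign $+$ in the last column means that the theory of the class is
decidable. The sign $-$ denotes the negation, and the numbers refer to the
statements above.

\begin{table}[ht]
  \centering
  \begin{tabular}{l|l|c|c}
    class & invariant & each member & class\\\hline
    minimal dendric, $d$ letters & one theory (\ref{T-dendric})
      & $+$ (\ref{T-dendric}) & $+$ (\ref{T-dendric})\\
    primitive substitutions & $(G,\ell)$ (\ref{T-classification})
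      & $+$ (\ref{T-stationary}) & $-$ (\ref{T-undecidable})\\
    minimal, rank $\le d$ & $(G,\ell)$ (\ref{T-classification})
      & $-$ (\ref{E-odometer}) & $+$ (\ref{T-rank})\\
    all minimal systems & theory of $\fG(G,\ell)$ (\ref{T-classification})
      & $-$ (\ref{E-odometer}) & $-$ (\ref{T-undecidable})\\
    full shift on two letters &
      & $-$ (\ref{T-full}) & $-$ (\ref{T-full})
  \end{tabular}
  \medskip
  \caption{Classification and decidability}
  \label{tab:summary}
\end{table}

The second and third rows behave in opposite ways. Every substitution subshift
is decidable while their class is not, and the reverse holds for bounded rank.

By Theorem~\ref{T-stationary}, the pairs of stationary systems that are not
elementarily equivalent can be enumerated. We do not know whether this relation
is decidable. By Theorem~\ref{T-classification}, this is the isomorphism problem
for their pairs $(G,\ell)$.

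\begin{thebibliography}{99}

\bibitem{Alm07}
J.~Almeida.
\newblock Profinite groups associated with weakly primitive substitutions.
\newblock {\em J.\ Math.\ Sci.}, 144:3881--3903, 2007.

\bibitem{AC13}
J.~Almeida and A.~Costa.
\newblock Presentations of Sch\"utzenberger groups of minimal subshifts.
\newblock {\em Israel J.\ Math.}, 196:1--31, 2013.

\bibitem{AC16}
J.~Almeida and A.~Costa.
\newblock A geometric interpretation of the Sch\"utzenberger group of a minimal
  subshift.
\newblock {\em Ark.\ Mat.}, 54:243--275, 2016.

\bibitem{Ax68}
J.~Ax.
\newblock The elementary theory of finite fields.
\newblock {\em Annals of Mathematics}, 88:239--271, 1968.

\bibitem{BDD15}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, and
  G.~Rindone.
\newblock Acyclic, connected and tree sets.
\newblock {\em Monatsh.\ Math.}, 176:521--550, 2015.

\bibitem{BGN24}
V.~Berth\'e, H.~Goulet-Ouellet, C.-F.~Nyberg-Brodda, D.~Perrin, and
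  K.~Petersen.
\newblock Density of group languages in shift spaces.
\newblock Preprint, 2024.

\bibitem{Bri24}
W.~Brian.
\newblock Does $\mathcal P(\omega)/\mathrm{Fin}$ know its right hand from its
  left?
\newblock arXiv:2402.04358, 2024.

\bibitem{Buc62}
J.R.~B\"uchi.
\newblock On a decision method in restricted second order arithmetic.
\newblock In {\em Logic, Methodology and Philosophy of Science}, pages 1--11.
  Stanford University Press, 1962.

\bibitem{Bur82}
S.~Burris.
\newblock The first order theory of Boolean algebras with a distinguished group
  of automorphisms.
\newblock {\em Algebra Universalis}, 15:156--161, 1982.

\bibitem{CDM81}
G.~Cherlin, L.~van~den Dries, and A.~Macintyre.
\newblock Decidability and undecidability theorems for PAC-fields.
\newblock {\em Bull.\ Amer.\ Math.\ Soc.}, 4:101--104, 1981.

\bibitem{DM08}
T.~Downarowicz and A.~Maass.
\newblock Finite-rank Bratteli--Vershik diagrams are expansive.
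\newblock {\em Ergodic Theory Dynam.\ Systems}, 28:739--747, 2008.

\bibitem{DHS99}
F.~Durand, B.~Host, and C.~Skau.
\newblock Substitutional dynamical systems, Bratteli diagrams and dimension
  groups.
\newblock {\em Ergodic Theory Dynam.\ Systems}, 19:953--993, 1999.

\bibitem{EG21}
C.J.~Eagle and A.~Getz.
\newblock Model theoretic properties of dynamics on the Cantor set.
\newblock arXiv:2103.12880, 2021.

\bibitem{ELTT65}
Yu.L.~Ershov, I.A.~Lavrov, A.D.~Taimanov, and M.A.~Taitslin.
\newblock Elementary theories.
\newblock {\em Russian Math.\ Surveys}, 20(4):35--105, 1965.

\bibitem{FJ08}
M.D.~Fried and M.~Jarden.
\newblock {\em Field Arithmetic}.
\newblock Springer, third edition, 2008.

\bibitem{GPS95}
T.~Giordano, I.F.~Putnam, and C.F.~Skau.
\newblock Topological orbit equivalence and $C^*$-crossed products.
\newblock {\em J.\ Reine Angew.\ Math.}, 469:51--111, 1995.

\bibitem{HPS92}
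R.H.~Herman, I.F.~Putnam, and C.F.~Skau.
\newblock Ordered Bratteli diagrams, dimension groups and topological dynamics.
\newblock {\em Internat.\ J.\ Math.}, 3:827--864, 1992.

\bibitem{Pin86}
J.-E.~Pin.
\newblock {\em Varieties of Formal Languages}.
\newblock Plenum, 1986.

\bibitem{She75}
S.~Shelah.
\newblock The monadic theory of order.
\newblock {\em Annals of Mathematics}, 102:379--419, 1975.

\end{thebibliography}
\end{document}
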